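# Rainbow cycles of almost every length up to the minimum colour degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Czygrinow, Molla, Nagle and Oursler proved that an edge-coloured graph on $n$ vertices with minimum colour degree $\delta^c\ge (n+1)/2$ contains a rainbow $\ell$-cycle whenever $n\ge432\ell$. We show that the same hypothesis gives rainbow cycles of all lengths from $3$ to $\delta^c-O(n^{2/3})$. Hence $432$ can be replaced by $2+o(1)$, which is best possible. We also prove that $n\ge52\ell$ suffices for every $\ell\ge5$, and we determine, up to $o(n)$, the colour degree threshold for a rainbow cycle of any given large length.

## 1. Introduction

Let $G$ be a graph with an arbitrary edge-colouring $c$. A subgraph is *rainbow* if its edges have distinct colours. The *minimum colour degree* $\delta^c(G)$ is the least number of distinct colours at a vertex.

H. Li [14] proved that an $n$-vertex graph with $\delta^c(G)\ge(n+1)/2$ has a rainbow triangle. Let $n_0(\ell)$ be the least integer such that this hypothesis forces a rainbow $C_\ell$ for all $n\ge n_0(\ell)$. Czygrinow, Molla, Nagle and Oursler [10] proved that
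$$n_0(\ell)\le432\ell\qquad(\ell\ge3).\tag{1}$$
For odd $\ell$, complete bipartite graphs show that the degree condition is sharp. To our knowledge (1) is the best previous bound. The recent work of S. Chen and L. Li [9] extends the result to disjoint odd cycles of fixed lengths. For fixed even $\ell$ and large $n$, the condition $\delta^c\ge(n+5)/3$ suffices [11].

Much longer rainbow paths and cycles are known for *proper* colourings. See [1, 4, 6] for complete graphs, and [7, 15] for paths of length $d-o(d)$ in $d$-regular graphs and digraphs. We make no properness assumption, and we prescribe the length of the cycle exactly.

**Theorem 1.** *There is an absolute constant $C$ such that every $n$-vertex edge-coloured graph $G$ with $\delta^c(G)\ge(n+1)/2$ contains a rainbow $C_\ell$ for every $\ell$ with*
$$3\le \ell\le\delta^c(G)-Cn^{2/3}.$$

The range is optimal up to the error term. For even $n$, take $d$ edge-disjoint perfect matchings of $K_n$, each in its own colour. This graph has $\delta^c=d$ and no rainbow cycle longer than $d$. Taking $n=2\ell-4$ and $d=\ell-1$, and using Theorem 1, we obtain for $\ell\ge4$
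$$2\ell-3\le n_0(\ell)\le2\ell+O(\ell^{2/3}).$$

We do not compute $C$. A separate argument gives an explicit improvement of (1) that also applies to small $\ell$.

**Theorem 2.** *For every $\ell\ge5$ we have $n_0(\ell)\le52\ell$.*

Our method also works below colour degree $n/2$. Let $p(\ell)$ be the least positive integer that does not divide $\ell$.

**Theorem 3.** *For every $\varepsilon>0$ there is $L$ such that, for all $\ell\ge L$, every $n$-vertex edge-coloured graph $G$ with*
$$\delta^c(G)\ge\max\{\ell,\;n/p(\ell)\}+\varepsilon n$$
*contains a rainbow $C_\ell$.*

Both terms in the maximum are necessary.

- Take $S\subseteq\mathbb Z_n$ of size $\ell-1$, and join distinct $x,y$ in colour $x+y$ whenever $x+y\in S$. Then $\delta^c\ge\ell-2$, and there are fewer than $\ell$ colours.
- If $p(\ell)=2$, take a rainbow balanced complete bipartite graph. If $p=p(\ell)\ge3$, take a balanced blow-up of a directed $p$-cycle and colour each edge by its head. Every rainbow cycle is then consistently directed, so its length is divisible by $p$. In both cases $\delta^c\ge\lfloor n/p(\ell)\rfloor$.

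Applying Theorem 3 to multiples of $\lceil1/\varepsilon\rceil!$ shows that every edge-coloured graph with $\delta^c=\Omega(n)$ has a rainbow cycle of length at least $(1-o(1))\delta^c$. For dense graphs, this asymptotically confirms the conjecture of H. Chen and X. Li [8] that there is a rainbow path of length $\delta^c-O(1)$.

**Method.** Following Alon, Pokrovskiy and Sudakov [1], we find a large rainbow path forest and join its paths using randomly reserved colours. In our setting almost all edges at a vertex may share one colour, so a random set of colours need not give access to that vertex. We therefore build the routes into the initial vertices of the paths first, and grow the forest afterwards.

## 2. Notation

Digraphs have no loops or parallel arcs, but may contain both $uv$ and $vu$. Their paths, walks and cycles are directed. Length is the number of edges or arcs. An arc-coloured digraph is *out-proper* if the arcs leaving each vertex have distinct colours. It *lies in* $G$ if each arc is an edge of $G$ with the same colour.

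For every vertex $v$ of $G$, choose one edge of each colour at $v$ and direct it away from $v$. This standard construction gives an *associated digraph*. It is out-proper, lies in $G$, and has minimum out-degree $\delta^+=\delta^c(G)$.

Let $D$ be out-proper.

- An *$r$-thinning* of $D$ is a spanning subdigraph obtained by deleting at most $r$ arcs leaving each vertex.
- For a set $Z$ of vertices and colours, $D\setminus Z$ is obtained by deleting every arc whose head or colour is in $Z$. **All vertices are kept.** This is a $|Z|$-thinning.
- A *$k$-hub* is a vertex to which every other vertex has a rainbow path of length at most $k$.
- We write $b(u,s)$ for the number of vertices $w$ such that $uw$ and $ws$ are arcs of the same colour.

For each arc $uw$, at most one arc leaving $w$ has colour $c(uw)$. Hence
$$\sum_s b(u,s)\le d^+(u).\tag{2}$$

Throughout, $K=n^{2/3}$.

## 3. Long rainbow cycles from hubs

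The first lemma uses the switching method of Andersen [3] and [1]. The use of two alternative arcs to avoid closing a cycle comes from [5]. The lemma obtains $(1-\varepsilon)d$ arcs with about $2/\varepsilon$ paths, whereas the corresponding lemma in [15] uses about $4/\varepsilon^2$.

**Lemma 4.** *Let $D$ be out-proper with $\delta^+(D)\ge d>0$, and let $S$ be a set of $t\ge1$ vertices of in-degree zero. Then there are $t$ vertex-disjoint paths, one starting at each vertex of $S$, whose union is rainbow and has at least $d-2d/t$ arcs.*

*Proof.* Choose a rainbow system $\mathcal P$ of disjoint paths starting at the vertices of $S$ with the largest possible number $m$ of arcs. Trivial paths are allowed. We may assume $m<d$. Let $v_1,\dots,v_t$ be the last vertices of the paths, and let $U=V(\mathcal P)\setminus S$, so that $|U|=m$. For $w\in U$, let $e_w$ be the arc of $\mathcal P$ entering $w$.

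Put $W_0=\emptyset$. For $i=1,\dots,t$, call an arc leaving $v_i$ *usable* if its colour differs from $c(e_w)$ for all $w\in U\setminus W_{i-1}$. Let $W_i$ consist of the vertices of $U$ that are heads of at least two usable arcs leaving $v_1,\dots,v_i$.

We claim that every usable arc has its head in $U$. Otherwise some usable arc has its head outside $\mathcal P$. Adding it gives $t$ disjoint paths starting at $S$, with $m+1$ arcs in total, that satisfy the following for some $j$:

1. The most recently added arc $f$ is usable and leaves $v_j$.
2. The vertices $v_1,\dots,v_{j-1}$ are still last vertices of paths, and the arcs $e_w$ with $w\in W_{j-1}$ are still present.
3. The arcs other than $f$ carry each colour of $\mathcal P$ exactly once.

By the maximality of $m$, such a system is not rainbow. So $c(f)=c(e_w)$ for some $w\in W_{j-1}$. Let $i<j$ be least with $w\in W_i$. There are usable arcs $v_{i'}w$ and $v_iw$ with $i'<i$.

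Delete $e_w$, which detaches a path starting at $w$. At most one of $v_{i'},v_i$ lies on that path. Add the usable arc to $w$ from one that does not. Since $w\notin W_{i-1}$, properties 1–3 hold again with a smaller $j$. This cannot continue forever, so the claim follows.

The vertex $v_i$ has at least $d-m+|W_{i-1}|$ usable arcs. By the claim, at least $d-m$ of them end in $U\setminus W_{i-1}$. As $i$ varies, each vertex of $U$ is counted at most twice. Thus $t(d-m)\le2m<2d$. ∎

In Lemmas 5–7, **$k$ is a fixed positive integer, $n$ is sufficiently large in terms of $k$, and $D$ is an out-proper digraph with at most $n$ vertices and $\delta^+(D)\ge n/k$.**

**Lemma 5.** *If every $3K$-thinning of $D$ has a $k$-hub, then every vertex $s_0$ starts a rainbow path of length at least $\delta^+(D)-O_k(K)$.*

*Proof.* Put $m=\lfloor n^{1/3}/(40k^2)\rfloor$ and $t=\lfloor m/4\rfloor$.

*Step 1: reserved colours and entrances.* Put each colour in a set $R$ independently with probability $n^{-1/3}$. By Chernoff's inequality, we can fix $R$ so that every vertex has between $K/(2k)+1$ and $2K$ outgoing arcs with colours in $R$. Let $N_R(u)$ be the set of heads of these arcs at $u$, excluding $s_0$.

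Form disjoint sets $W_1,\dots,W_m$ by placing each vertex other than $s_0$, independently, in each particular $W_i$ with probability $4k/K$, and otherwise in none. The probability that $N_R(u)$ misses at least $m/2$ of these sets is at most
$$2^m(1-2km/K)^{K/(2k)}\le(2/e)^m=o(1/n).$$
The union $W$ of the sets has expected size at most $4kmn^{1/3}\le K/(10k)$. By Markov's inequality, we can fix the sets so that $|W|\le K/(5k)$ and every $N_R(u)$ meets at least $2t$ of them.

*Step 2: routes to the initial vertices.* We maintain a set $Z$ of vertices and colours, initially $W\cup\{s_0\}$. While $|Z|\le K$, we can perform the following operation on any set $X$ of vertices in $Z$.

Take a $k$-hub $z$ of the $3K$-thinning $D\setminus(R\cup Z)$. It has positive in-degree, so $z\notin Z$. For each $x\in X$, choose a rainbow path from $x$ to $z$ of length at most $k$ in this thinning. Then add $z$, and all vertices and colours of these paths, to $Z$.

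The operation adds at most $2k|X|+1$ elements to $Z$. The colours and non-initial vertices of the chosen paths were previously outside $R\cup Z$.

Apply the operation to $W_1,\dots,W_m$ in turn, obtaining hubs $z_1,\dots,z_m$. Then apply it $t$ times to the set $\{z_1,\dots,z_m\}$, obtaining hubs $s_1,\dots,s_t$. All these operations are possible, because throughout
$$|Z|\le1+|W|+(2k|W|+m)+t(2km+1)\le3k|W|+km^2\le K.$$

*Step 3: the path.* Apply Lemma 4 to $D\setminus(R\cup Z)$ with $S=\{s_0,\dots,s_t\}$. We get disjoint paths $Q_0,\dots,Q_t$, with $Q_j$ starting at $s_j$. Their union is rainbow, and their total length is at least
$$\delta^+(D)-3K-2n/t=\delta^+(D)-O_k(K).$$

For $1\le j\le t$, let $u_j$ be the last vertex of $Q_{j-1}$. Choose arcs $u_jw_j$ with distinct colours in $R$ such that $w_j\in W_{i_j}$ for distinct indices $i_j$. This can be done greedily. Indeed, $u_j$ has $2t$ arcs with distinct colours in $R$ that enter distinct sets $W_i$, and earlier choices exclude at most $2(t-1)$ of them.

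Join $Q_{j-1}$ to $Q_j$ by the arc $u_jw_j$, followed by the chosen paths from $w_j$ to $z_{i_j}$ and from $z_{i_j}$ to $s_j$. We use at most one path from each operation of Step 2. Therefore no vertex or colour is repeated, and we obtain the required path. ∎

**Lemma 6.** *There is a constant $C'=C'(k)$ with the following property. Suppose that $D$ lies in $G$, that $1\le h\le k$, and that $h+2\le\ell\le\delta^+(D)-C'K$. Assume:*

**(H)** *Every $4K$-thinning of $D$ has a $k$-hub.*

**(C)** *There are a vertex $s$ of $D$ and a set $F\ni s$ of at most $K$ vertices and colours such that the following holds. If $w\notin F$ ends a walk of length $\ell-h$ from $s$ in $D$, and $\gamma\notin F$ is a colour, then $G$ has a rainbow $w$–$s$ path of length $h$ avoiding $\gamma$.*

*Then $G$ contains a rainbow $C_\ell$.*

*Proof.* Let $T$ be the set of vertices $w$ described in (C). For each $w\in T$, choose one rainbow $w$–$s$ path of length $h$. For each of its colours outside $F$, choose a further such path avoiding that colour. This gives a family $\mathcal P_w$ of at most $h+1$ paths, and every colour outside $F$ is avoided by one of them.

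Select every vertex and every colour of $D$ independently with probability $n^{-2/5}$. Each vertex has at least $n/(2k)$ outgoing arcs with head and colour outside $F$. These arcs have distinct heads and distinct colours. Hence, with probability $1-o(1)$:

- every vertex has such an arc whose head and colour are both selected;
- at most $2n^{3/5}$ vertices are selected;
- every vertex has at most $2n^{3/5}$ outgoing arcs with selected colours.

Fix such a selection. Let $Z$ consist of the selected colours together with all vertices and colours of the families $\mathcal P_w$ for selected $w\in T$. Then $D\setminus Z$ is an $O_k(n^{3/5})$-thinning, and so a $K$-thinning.

By (H), Lemma 5 applies to $D\setminus Z$ with $2k$ in place of $k$. For suitable $C'$ it gives, after truncation, a rainbow path $P$ of length exactly $\ell-h-1$ from $s$ to some vertex $u$. Its colours and its vertices other than $s$ are outside $Z$.

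Choose an arc $uw$ whose head and colour are selected and outside $F$. Then $w\in T$. The path $P$, the edge $uw$ and a path in $\mathcal P_w$ avoiding $c(uw)$ form a rainbow $C_\ell$. ∎

The next lemma reduces (H) and (C) to statements about uncoloured digraphs.

**Lemma 7.** *There are a vertex $s$ with $d^-(s)\ge\delta^+(D)-K$ and a set $F_0$ of at most $\sqrt n$ colours with the following property. Define*
$$X_1=N^-(s),\qquad X_{j+1}=\{v:|N^+(v)\cap X_j|\ge3K\}.$$
*If $3\le j\le k$, $w\in X_j\setminus\{s\}$ and $\gamma\notin F_0$, then $D$ has a rainbow path of length $j$ from $w$ to $s$ that avoids the colour $\gamma$.*

*Proof.* Let $E(s)=\{u:b(u,s)\ge K\}$. By (2), $\sum_s|E(s)|<n^2/K$. So fewer than $n^2/K^2=K$ vertices $s$ have $|E(s)|\ge K$.

On the other hand, at least $K$ vertices have in-degree at least $\delta^+(D)-K$. Otherwise, with $N=|V(D)|$, the in-degrees would sum to less than $KN+N(\delta^+(D)-K)=N\delta^+(D)$.

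We can therefore choose $s$ with $d^-(s)\ge\delta^+(D)-K$ and $|E(s)|<K$. Let $F_0$ be the set of colours that appear on at least $\sqrt n$ arcs entering $s$.

Starting with $x_j=w$, greedily build a rainbow path $x_jx_{j-1}\dots x_2$ with $x_i\in X_i$. Keep its colours outside $F_0\cup\{\gamma\}$ and its non-initial vertices outside $E(s)\cup\{s\}$. At each step there are at least $3K$ candidates, of which at most $K+\sqrt n+O_k(1)$ are excluded.

Let $\Gamma$ consist of $\gamma$ and the colours used so far. We now choose $x_1\in N^+(x_2)\cap X_1$, again from at least $3K$ candidates.

- Since $x_2\notin E(s)$, fewer than $K$ candidates have $c(x_2x_1)=c(x_1s)$.
- At most $2k$ candidates lie on the path or have $c(x_2x_1)\in\Gamma$.
- Since $\Gamma\cap F_0=\emptyset$, at most $k\sqrt n$ candidates have $c(x_1s)\in\Gamma$.

Any remaining candidate gives the required path $x_j\dots x_1s$. ∎

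## 4. Proof of Theorem 1

By increasing $C$, we may assume that $n$ is large. By (1), we may then assume $\ell\ge7$. Let $V=V(G)$ and $d=\delta^c(G)>n/2$, and let $D$ be an associated digraph. We use Lemmas 6 and 7 with $k=h=5$.

Apply Lemma 7 to each $4K$-thinning of $D$. Suppose that $X_5=V$ every time. Then (H) holds for $D$. The application to $D$ itself gives (C) with $F=F_0\cup\{s\}$, and Lemma 6 finishes the proof.

So suppose that $X_5\ne V$ for some $4K$-thinning $D'$.

**Claim.** *We have $d=n/2+O(K)$. Moreover, there are sets $A,B\subseteq V$, either equal or disjoint and each of size $n/2+O(K)$, such that every vertex of $A$ has $n/2-O(K)$ out-neighbours in $B$, and vice versa.*

*Proof.* Work in $D'$, and put $Y_j=V\setminus X_j$. Every vertex of $Y_{j+1}$ has more than $d-7K$ out-neighbours in $Y_j$. As $Y_5\ne\emptyset$, we get $|Y_j|>d-7K$ for $1\le j\le4$. Also $|Y_1|\le n-d+5K$. Thus $d<n/2+6K$ and $|Y_1|=n/2+O(K)$.

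Suppose there is a vertex in $Y_2\cap Y_3$. All but at most $6K$ of its out-neighbours lie in $Y_1\cap Y_2$. Put $A=B=Y_1\cap Y_2$. Then $|Y_1\setminus A|=O(K)$, and the claim follows because $A\subseteq Y_2$.

Now suppose $Y_2\cap Y_3=\emptyset$. Then $Y_3\cap Y_4=\emptyset$ too, since a vertex in it would have an out-neighbour in $Y_2\cap Y_3$. Hence $Y_2,Y_3,Y_4$ all have size $n/2+O(K)$, and each of $Y_2,Y_4$ contains all but $O(K)$ vertices of $V\setminus Y_3$. Take $A=Y_2\cap Y_4$ and $B=Y_3$. ∎

Only $O(Kn)$ arcs from $A$ to $B$ or from $B$ to $A$ are missing from $D$. Delete from $A$ every vertex with more than $n/100$ non-in-neighbours in $B$, and simultaneously do the same with $A$ and $B$ exchanged. This removes $O(K)$ vertices and preserves the Claim.

Let $D_0$ be the digraph on $A\cup B$ formed by the arcs of $D$ from $A$ to $B$ and from $B$ to $A$. Then $\delta^+(D_0)\ge d-O(K)$. By Lemma 6, it suffices to verify (H) and (C) for $D_0$.

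Let $H\subseteq G$ consist of the pairs joined in both directions in $D_0$. Since $D_0$ is out-proper, $H$ is properly coloured. In $H$, every vertex of $A$ is adjacent to all but at most $n/50$ vertices of $B$, and vice versa. So any two vertices of $A$ have at least $0.4n$ common neighbours in $B$, and vice versa. This gives the following fact.

> $(*)$ Let $2\le j\le5$, and let $u,v\in A\cup B$ be distinct. If $A\ne B$, assume that $j$ is even exactly when $u$ and $v$ lie on the same side. Then $H$ has a rainbow $u$–$v$ path of length $j$ avoiding any ten prescribed colours and other vertices.

To see this, take $j-2$ greedy steps from $u$, avoiding $v$, and finish through a common neighbour with $v$. By properness, only $O(1)$ choices are excluded at each step.

*Verification of (H).* Let $D''$ be a $4K$-thinning of $D_0$. By averaging, some $s\in A$ receives arcs of $D''$ from all but $O(K)$ vertices of $B$. For each $x\in A\setminus\{s\}$, at least $0.3n$ paths $xws$ therefore lie in both $D''$ and $H$. These paths are rainbow.

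If $u\in B\setminus A$, take an arc $ux$ of $D''$ with $x\in A\setminus\{s\}$. At most three of the paths $xws$ contain $u$ or the colour $c(ux)$. Any other one extends $ux$ to a rainbow path. Hence $s$ is a $3$-hub.

*Verification of (C).* If $A=B$, take any $s\in A$, put $F=\{s\}$ and use $(*)$ with $j=5$.

Suppose $A\cap B=\emptyset$. Only $O(K)$ vertices lie outside $A\cup B$, so every vertex of $G$ has at least $n/5$ out-neighbours in $A$ or at least $n/5$ in $B$, in the digraph $D$. The graph $G$ has minimum degree greater than $n/2$, so it is not bipartite. After exchanging $A$ and $B$ if necessary, there is thus an edge $xy$ whose ends both have at least $n/5$ out-neighbours in $B$.

Choose $v,s\in B$ so that $Q=vxys$ is a rainbow path in $G$. Let $F$ consist of the vertices and colours of $Q$. Let $w\in(A\cup B)\setminus F$, and let $\gamma\notin F$ be a colour.

- If $w\in A$, then $(*)$ gives a rainbow $w$–$s$ path of length $5$ avoiding $\gamma$.
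- If $w\in B$, then $(*)$ gives a rainbow $w$–$v$ path of length $2$ avoiding $x,y,s,\gamma$ and the colours of $Q$. Append $Q$ to it.

This proves (C), and with it Theorem 1. ∎

## 5. Proof of Theorem 2

The sets $X$ and $Y$ below are chosen as in [10]. The improvement comes from the following bound on in-degrees.

**Lemma 8.** *Let $D$ be an out-proper digraph on $N$ vertices, with all out-degrees equal to $r$ and no rainbow $\ell$-cycle. If $g=r-N/3-2\ell>0$, then every $J\subseteq V(D)$ satisfies*
$$\sum_{s\in J}\bigl(d^-(s)+r-N-4\ell+9\bigr)\le Nr/g.$$

*Proof.* Fix $s$. At most $N/3$ colours occur on three or more arcs entering $s$. Greedy extension shows that at least $g$ vertices $y$ end a rainbow path $P_y$ of length $\ell-2$ from $s$ that avoids these colours.

For each such $y$, there are at least $d^-(s)+r-N$ vertices $x\in N^+(y)\cap N^-(s)$. At most $\ell-3$ of them lie on $P_y$. At most $\ell-2$ have $c(yx)$ on $P_y$, and at most $2(\ell-2)$ have $c(xs)$ on $P_y$. All the others satisfy $c(yx)=c(xs)$, since there is no rainbow $\ell$-cycle. Thus
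$$\sum_y b(y,s)\ge g\bigl(d^-(s)+r-N-4\ell+9\bigr).$$
Sum over $s\in J$ and use (2). ∎

Suppose that $\ell\ge5$, $n\ge52\ell$, $\delta^c(G)\ge(n+1)/2$, and $G$ has no rainbow $C_\ell$. Put $V=V(G)$ and $d=\lfloor n/2\rfloor+1$. Then $d>26\ell$ and $n\le2d-1$.

Delete edges for as long as $\delta^c(G)\ge d$ can be maintained. Now $G$ has no monochromatic triangle or three-edge path, since a middle edge could be deleted. Let $D$ be a spanning subdigraph of an associated digraph with all out-degrees equal to $d$. Lemma 8 has two consequences.

**(a)** *Every nonempty $W\subseteq V$ contains a vertex with at most $|W|/2+2\ell$ out-neighbours in $W$.*

Otherwise, with $N=|W|$, the digraph $D[W]$ has a spanning subdigraph with constant out-degree $r>N/2+2\ell$. Since $r<N$, we have $r>4\ell$ and $g>(r-2\ell)/3>r/6$. Lemma 8 with $J=W$ gives $9N<N(2r-N-4\ell+9)<6N$, a contradiction.

**(b)** *If $|J|\le d$, then $\sum_{s\in J}d^-(s)\le d|J|+4\ell d$.*

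For $D$ itself, $g>d/3-2\ell>d/4$, so $nd/g<8d$. As $d-n\ge-d$, Lemma 8 gives $\sum_{s\in J}(d^-(s)-d)\le(4\ell-9)|J|+8d\le4\ell d$.

*The set $X$.* Let $\mu$ be the largest number of edges of one colour at one vertex, attained at the vertex $z$ by the colour $\zeta$. Let $X_0$ consist of $d-1$ neighbours joined to $z$ in distinct colours other than $\zeta$. We choose a set $X\subseteq N_G(z)$, a set $\Gamma$ of at most one colour, and a triangle $T$ through $z$ that avoids $\Gamma$. Write $J=V\setminus X$. Let $q$ be the number of pairs $(x,y)$ with $x\in X$, $y\in N_G(x)\setminus\{z\}$ and $c(xy)=c(xz)$.

*Case 1: some edge inside $X_0$ has a colour other than $\zeta$.* Let $T$ be formed by this edge and $z$, and put $\Gamma=\{\zeta\}$. Let $X$ consist of $X_0$ and the $\mu$ vertices joined to $z$ in colour $\zeta$. Then $|J|\le d-\mu$. The vertices of $X\setminus X_0$ contribute nothing to $q$: a contribution would force $\mu\ge2$ and give a monochromatic triangle or three-edge path. Hence $q\le(\mu-1)d$.

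*Case 2: all edges inside $X_0$ have colour $\zeta$.* Put $X=X_0$ and $\Gamma=\emptyset$, so $|J|\le d$. Let $T$ be any triangle through $z$; one exists because $\delta(G)>n/2$. Each $x\in X$ sends at least $d-2$ edges with colours other than $\zeta$ and $c(xz)$ to $J\setminus\{z\}$. This set has at most $d-1$ vertices, so $x$ contributes at most one to $q$. Hence $q\le d$.

In both cases, each colour outside $\Gamma$ occurs at most once between $z$ and $X$, and
$$|J|\le d,\qquad q+d|J|\le d^2+d.\tag{3}$$

*The set $Y$.* Let $Y$ be the set of ends of rainbow paths of length $\ell-2$ in $G$ that start at $z$ and avoid $\Gamma$. Since $T$ is not monochromatic, we can write $T=zx_1x_2$ with $c(zx_2)\ne c(x_2x_1)$.

Let $W_j$ be the set of ends of rainbow paths of length $j$ from $x_1$ that avoid $z$, $x_2$, $\Gamma$ and the colours of $T$. Prefixing $zx_2x_1$ or $zx_1$ shows that $W_{\ell-4}\cup W_{\ell-3}\subseteq Y$. For $j\le\ell-4$, every vertex of $W_j$ has at least $d-2j-6\ge d-2\ell$ out-neighbours in $W_{j+1}$. As $\ell\ge5$, the set $W=W_{\ell-4}$ has at least $d-2\ell$ vertices. Applying (a) to $W$ gives
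$$|Y|\ge|W|+(d-2\ell)-\bigl(|W|/2+2\ell\bigr)\ge\tfrac32d-5\ell.\tag{4}$$

*The count.* Fix $y\in Y$ and a corresponding path $P$. An out-neighbour $x\in X$ of $y$ with $c(yx)\ne c(xz)$ closes a rainbow $C_\ell$ unless $x$, $c(yx)$ or $c(xz)$ occurs on $P$. So there are at most $3\ell-7$ such $x$. Consequently, at least $|Y|(d-3\ell+7)-q$ arcs go from $Y$ to $J$. By (b) and (3),
$$|Y|(d-3\ell+7)\le d^2+d+4\ell d.$$
By (4), which also gives $|Y|\ge d$, we obtain $(\tfrac32d-5\ell)(d-3\ell)\le d^2+4\ell d$. That is,
$$d^2-27\ell d+30\ell^2\le0.$$
This is false for $d\ge26\ell$. ∎

## 6. Proof of Theorem 3

The parameter $p(\ell)$ plays a similar role for cycles in oriented graphs [13]. We use the degree form of the directed regularity lemma of Alon and Shapira [2]; see also [12].

> For every $\eta>0$ there is $M$ such that, for every $\beta\in[0,1]$, every digraph with sufficiently many vertices $n$ has a partition $V_0,V_1,\dots,V_m$ and a spanning subdigraph $D^*$ as follows. We have $m\le M$ and $|V_0|\le\eta n$. The *clusters* $V_1,\dots,V_m$ have equal size and contain no arcs of $D^*$. Every out-degree drops by at most $(\beta+\eta)n$ in $D^*$. For distinct $i,j\ge1$, the arcs of $D^*$ from $V_i$ to $V_j$ form an $\eta$-regular pair of density $0$ or at least $\beta$.

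We may assume $\varepsilon\le1$. Since $n>\ell\ge L$, we may assume that $n$ is large. Apply the lemma to an associated digraph with $\eta=\varepsilon/8$ and $\beta=\varepsilon/4$.

Form the reduced digraph on the clusters, whose arcs are the ordered pairs of positive density. Take a strong component $\mathcal R$ with no arc leaving it. Let $U$ be the union of its clusters, and put $D_0=D^*[U]$. Then
$$\delta^+(D_0)\ge\max\{\ell,n/p(\ell)\}+\varepsilon n/2.\tag{5}$$

Let $p\le M$ be the greatest common divisor of the cycle lengths in $\mathcal R$. By the standard periodic decomposition of a strongly connected digraph, the clusters of $\mathcal R$ split into classes indexed by $\mathbb Z_p$, with every arc going from some class $r$ to class $r+1$. Moreover, there is $j_0=j_0(M)\ge1$ such that, for all $j\ge j_0$, every cluster of class $r$ has a walk of length $j$ to every cluster of class $r+j$.

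Let $U_r$ be the union of the clusters in class $r$. By (5), each $U_r$ has more than $n/p(\ell)$ vertices. Hence $p<p(\ell)$, and so $p$ divides $\ell$.

Put $h=j_0+2$ and $k=\max\{h+M,\lceil4/\varepsilon\rceil\}$. Apply Lemma 7 to an arbitrary $4K$-thinning of $D_0$, and shift the indices so that $s\in U_0$. We claim that
$$X_j\supseteq U_{-j}\qquad\text{for all }j\ge h.\tag{6}$$

The set $X_1\subseteq U_{-1}$ has more than $\eta n$ vertices. So it contains more than an $\eta$-fraction of some cluster of class $-1$.

Suppose that $X_j$ contains more than an $\eta$-fraction of a cluster $V_{i'}$, and that $V_iV_{i'}$ is an arc of $\mathcal R$. By regularity, all but at most an $\eta$-fraction of the vertices of $V_i$ have at least $(\beta-\eta)\eta|V_{i'}|\ge7K$ out-neighbours in $X_j$ in $D_0$. These vertices lie in $X_{j+1}$.

Following walks backwards, we see that for $j\ge j_0+1$ the set $X_j$ contains all but at most $\eta n$ vertices of $U_{-j}$. Every vertex of $U_{-j-1}$ then has at least $\varepsilon n/2-4K-\eta n\ge3K$ out-neighbours in $X_j$ in the thinning. This proves (6).

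Using (6) for $h\le j<h+p$, Lemma 7 shows that $s$ is a $k$-hub. Thus $D_0$ satisfies (H).

Now take the thinning to be $D_0$ itself. Since $p$ divides $\ell$, a walk of length $\ell-h$ from $s$ ends in $U_{\ell-h}=U_{-h}\subseteq X_h$. So (C) holds with $F=F_0\cup\{s\}$.

For large $L$, (5) gives $h+2\le\ell\le\delta^+(D_0)-C'K$. Lemma 6 now gives a rainbow $C_\ell$. ∎
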